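\documentclass[aps,pre,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\newcommand{\E}{\mathbb E}
\newcommand{\Lg}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Switching times of a random neural network with noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ noisy rate-based neurons coupled through a fixed directed graph with a large spectral gap. We prove that the mean passage times of the collective input lie between those of two explicit one-dimensional diffusions. The bounds cover exponentially long times and remain valid at the bifurcations. For Erd\H{o}s--R\'enyi networks of mean degree $d\ge10\ln N$, they determine the logarithm of the mean switching time up to an error of order $N/d^2+\sqrt N/d$. For $d\gg\sqrt N$ this gives an Eyring--Kramers formula with exact prefactor, and the switching time is asymptotically exponential. The activation barrier contains a term of order $1/d$ which is present even on regular graphs and is missed by degree-based mean-field theory. We also obtain the scaling law for switching at the pitchfork bifurcation.
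\end{abstract}
\maketitle

\section{Introduction}

A finite neural population with two stable levels of activity does not stay at either of them forever. The fluctuations of single units occasionally add up to a collective transition, and such transitions have been linked to the slow variability of cortical firing rates \cite{LKD12}. The dwell times grow exponentially with the number $N$ of neurons, which makes them a severe test of any mean-field description. An error of order $1/N$ in the collective drift is invisible in typical fluctuations, yet it changes the dwell time by a constant factor.

For randomly connected rate-based neurons with internal and external noise, Klinshov and Franovi\'c \cite{KF15} derived a stochastic mean-field model by Gaussian closure. Their estimate of the fluctuations rests on linearization and fails near the bifurcations, and they left open the problem of switching near the pitchfork. Models of the same type were later applied to slow fluctuations in delayed and clustered networks \cite{FK16,FK18}, and mesoscopic equations that account for random connectivity have been developed for Poisson neurons \cite{GRS26}. These derivations come without error bounds. The rigorous large deviation and central limit theorems for diffusions on random graphs \cite{CDG20,CLP23,SY26} concern bounded time intervals.

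Rare transitions themselves have been approached along two lines. In the first, the graph is replaced by its annealed, degree-based approximation and a WKB expansion is applied. For epidemic and spin models, Hindes and Assaf \cite{HA19} found in this way a barrier correction proportional to the degree variance, and Korngut \emph{et al.} \cite{KHA22} included the covariance of in- and out-degrees; see also \cite{IK26}. The second line is rigorous. For reversible Glauber dynamics on dense Erd\H{o}s--R\'enyi graphs, the mean transition time has been determined up to a polynomial factor \cite{HJ21} and then up to a random factor of order one \cite{BMP21}. Sharp exponents are known for reversible, globally coupled diffusions on the circle \cite{Ban26}. Without reversibility, the Eyring--Kramers formula predicted in \cite{BR16} has recently been proved for small noise in a fixed dimension \cite{Nec26}. None of these results applies to the network of \cite{KF15}. It is not reversible, its invariant measure is unknown, its noise is multiplicative and of order one, and its dimension diverges.

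In this paper we determine the switching times of that network, for a fixed realization of the graph and without any closure hypothesis. The main result is the two-sided bound (\ref{eq:main}), whose principal consequences are Eqs.~(\ref{eq:EK}), (\ref{eq:ER}) and (\ref{eq:cusp}). The proof combines two classical ideas, perturbed test functions \cite{Kus84} and exponential tilting \cite{FW12}. Its specific ingredient is a function that measures the error of the closure and contracts along the escape path faster than the collective variable does.

Section \ref{sec:model} introduces the network, derives the effective model and estimates its error. In Sec.~\ref{sec:passage} we prove the bound on the passage times. Section \ref{sec:finite} applies it to the bistable regime, to random graphs and to the pitchfork. The results and their limitations are reviewed in Sec.~\ref{sec:summary}.

\section{Derivation of the effective model}\label{sec:model}

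The rates $r_1,\dots,r_N$ obey the It\^o equations
\begin{equation}
dr_i=[-r_i+\bar{\mathcal H}(x_i)]\,dt+\sqrt{2D+\mathcal V(x_i)}\,d\beta_i,\qquad x_i=\frac cN\sum_jA_{ij}r_j+I .\label{eq:net}
\end{equation}
Here $A$ is the adjacency matrix and the $\beta_i$ are independent Brownian motions. The functions $\bar{\mathcal H}(x)$ and $\mathcal V(x)$ are the mean and the variance of $\mathcal H(x+\sqrt{2B}\zeta)$ for a standard normal $\zeta$. The gain $\mathcal H(x)$ equals $3x^2-2x^3$ on $[0,1]$, zero for $x<0$ and one for $x>1$. The intensities of external and internal noise are $B$ and $D$. This is the model of \cite{KF15}, with the external noise interpreted as in the simulations of that paper.

Let $\bar d=N^{-1}\sum_{ij}A_{ij}$ be the mean degree, and put $W=A/\bar d$, $\hat\alpha=c\bar d/N$ and $u=Wr$. With $f(u)=\bar{\mathcal H}(I+\hat\alpha u)$ and $a(u)=D+\mathcal V(I+\hat\alpha u)/2$, the generator of (\ref{eq:net}) and its quadratic form are
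\[
\Lg=\sum_i\{[f(u_i)-r_i]\partial_i+a(u_i)\partial_i^2\},\qquad
\Gamma(\phi,\phi')=\sum_ia(u_i)\,\partial_i\phi\,\partial_i\phi' .
\]
We write $\Gamma(\phi)=\Gamma(\phi,\phi)$, and $\langle\cdot\rangle$ denotes the average over neurons. The relative deviations $e$ and $w$ of the in- and out-degrees, and the remainder $M$ of the connectivity, are defined by
\[
W\one=\one+e,\qquad W^T\one=\one+w=k,\qquad M=W-\frac1N(\one+e)k^T .
\]
Thus $\langle e\rangle=\langle w\rangle=0$ and $M\one=M^T\one=0$. The annealed approximation amounts to setting $M=0$. Our collective variable is $U=\langle u\rangle=\langle kr\rangle$, so that the mean input is $\langle x\rangle=I+\hat\alpha U$.

We make two assumptions.

\emph{(A) Neurons.} The functions $f$ and $a$ are bounded together with four continuous derivatives, and
\[
|f|\le1,\qquad a\ge D>0,\qquad f'>0,\qquad \sup f'<3 .
\]
For (\ref{eq:net}) this holds whenever $B,D>0$ and $0<\hat\alpha<2$. For comparison, bistability sets in at $\hat\alpha\approx2/3$ when $B$ is small.

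\emph{(B) Graph.} For some $\eps$ with $N^{-1/2}\le\eps\le\eps_0$,
\[
\|M\|\le\eps,\qquad \langle e^4\rangle,\langle w^4\rangle\le\eps^4,\qquad |e_i|,|w_i|\le1 .
\]
Here $\|\cdot\|$ is the Euclidean or the operator norm, and $\eps_0$ is a small constant. In particular $N\ge\eps_0^{-2}$ is large. For random graphs $\eps$ will be of order $\bar d^{-1/2}$.

The constants $C$ and those in $O(\cdot)$ never depend on $N$, $\eps$ or the graph. They depend on $f$ and $a$ only through the bounds in (A), including lower bounds for $f'$ on compact sets. They are therefore uniform across the bifurcations.

The graph enters the effective model through four numbers, each at most $\eps^2$ in modulus:
\begin{equation}
s_{\rm in}=\langle e^2\rangle,\qquad s_{\rm out}=\langle w^2\rangle,\qquad \rho=\langle ew\rangle,\qquad m=\frac1N\sum_{ij}M_{ij}^2 .
\end{equation}
The error is governed by third-order statistics. Below, $h,h',h''$ stand for any of the two vectors $e,w$. Put $m^{\rm r}_i=\sum_jM_{ij}^2$ and $m^{\rm c}_j=\sum_iM_{ij}^2$. Let $t_3$ be the largest of
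\[
\Big|\sum_ih_ih'_ih''_i\Big|,\quad |h\cdot Mh'|,\quad |{\rm tr}\,M^TM^2|,\quad \eps\sqrt N\|m^{\rm r}-m\one\|,\quad \eps\sqrt N\|m^{\rm c}-m\one\| ,
\]
and define
\begin{equation}
\nu=t_3+N\eps^4+\sqrt N\eps^2 .\label{eq:nu}
\end{equation}
By (B), $t_3\le N\eps^3$, and hence $\nu\le3N\eps^3$. The main notation is collected in Table \ref{tab}.

\begin{table}[t]
\caption{Main notation.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{ll}
$U$ & Collective variable (rescaled mean input)\\
$F$, $a$ & Drift and noise intensity under all-to-all coupling\\
$b_N$, $a_N$ & Effective drift and noise intensity on the given graph\\
$S$ & Rate variance along the escape path\\
$s_{\rm in}$, $s_{\rm out}$, $\rho$, $m$ & Second-order statistics of the graph\\
$\eps$, $\nu$ & Size of the disorder and error parameter\\
\end{tabular}
\end{ruledtabular}
\end{table}

The inputs decompose as $u=U\one+y$, where $y=Ue+v$ and $v=Mr$. Both $y$ and $v$ have zero mean. The drift and the noise intensity of $U$ are exactly
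\begin{equation}
\Lg U=-U+\langle kf(u)\rangle,\qquad N\Gamma(U)=\langle k^2a(u)\rangle .\label{eq:exact}
\end{equation}
To leading order they equal $F(U)=f(U)-U$ and $a(U)$. The next order involves $\langle v^2\rangle$, which depends on the history of the network. An escape follows the reversed flow $\dot z=-F(z)$, and along it the rate variance should satisfy $\dot S=2a-2S$, as in \cite{KF15}. This motivates the definition
\begin{equation}
S(z)=2\int_0^\infty e^{-2t}a(z_t)\,dt,\qquad \dot z_t=F(z_t),\quad z_{t=0}=z .\label{eq:S}
\end{equation}
Since $\sup F'<2$, the function $S$ has a bounded derivative, and $FS'=2S-2a$. Expanding (\ref{eq:exact}) and replacing $\langle v^2\rangle$ by $mS(U)$ leads to the effective model
\begin{align}
dz&=b_N(z)\,dt+\sqrt{2a_N(z)/N}\,d\beta,\label{eq:eff}\\
b_N&=F+\rho zf'+\tfrac12(s_{\rm in}z^2+mS)f'',\label{eq:bN}\\
a_N&=(1+s_{\rm out})a+2\rho za'+\tfrac12(s_{\rm in}z^2+mS)a''.\label{eq:aN}
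\end{align}

We now estimate what has been discarded. For the rest of this section we work in the ball $\mathcal B=\{\|r\|^2\le\ell^2N\}$, where $\ell$ will be fixed later. In this ball $|U|\le2\ell$, and the norms of $e,w,v,y$ are $O(\eps\sqrt N)$.

Let $s$ be a mollification of $S$ on the scale $N^{-1/2}$. Then
\begin{equation}
|s-S|+|Fs'-2s+2a|\le CN^{-1/2},\qquad |s'|\le C,\qquad |s''|\le C\sqrt N .\label{eq:moll}
\end{equation}
Put $q(x)=x^3/(1+x^2)$, $\psi(x)=x^4/(1+x^2)$ and $\Psi=\sum_i\psi(v_i)$. The discarded terms are measured by $\Psi$ and by two finite families of observables,
\begin{align*}
\mathcal Y_2&:\quad h\cdot v,\qquad \|v\|^2-Nm\,s(U);\\
\mathcal Y_3&:\quad \sum_ih_ih_i'v_i,\quad \sum_ih_iv_i^2,\quad \sum_iq(v_i),\quad h\cdot Mv,\quad v\cdot Mh,\quad v\cdot Mv .
\end{align*}
With the smoothed modulus $|Y|_\nu=\sqrt{Y^2+\nu^2}$, define
\[
\Lambda_n=\sum_{Y\in\mathcal Y_n}|Y|_\nu,\qquad \Lambda=\Lambda_2+K_0\Lambda_3+K_0^2\Psi,\qquad K_0\ge1 .
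\]
Each of these observables, including $\Psi$, is $O(N\eps^2)$ and has a gradient in $r$ of norm $O(\eps^2\sqrt N)$. Therefore
\begin{equation}
0<\Lambda\le CN\eps^2,\qquad \Gamma(Y),\ \Gamma(\Lambda)\le CN\eps^4 .\label{eq:size}
\end{equation}

Our first estimate is
\begin{equation}
|\Lg U-b_N(U)|+|N\Gamma(U)-a_N(U)|\le C\Lambda/N .\label{eq:closure}
\end{equation}
To prove it, expand the summands $k_if(u_i)$ and $k_i^2a(u_i)$ to third order in $(w_i,e_i,v_i)$, and replace $v_i^3$ by $q(v_i)$. The remainder is $O(w_i^4+e_i^4+\psi(v_i))$. For $|v_i|\le1$ this is Taylor's theorem, while for $|v_i|>1$ every term is $O(v_i^2)=O(\psi(v_i))$. The linear terms sum to zero. The quadratic terms give (\ref{eq:bN}) and (\ref{eq:aN}), up to bounded multiples of $\mathcal Y_2$ observables and of $Nm(s-S)=O(\nu)$. The sums of cubic terms are either $O(t_3)$ or bounded multiples of $\mathcal Y_3$ observables. Since $\Lambda\ge\nu$, Eq.~(\ref{eq:closure}) follows.

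Our second estimate concerns the tilted generator $\Lg_\theta\phi=\Lg\phi+2\theta N\Gamma(U,\phi)$, where $\theta$ is a number in a fixed bounded interval. Let $\kappa>0$ be the minimum of $f'$ on $[-2\ell,2\ell]$. We claim that for a sufficiently large constant $K_0$,
\begin{equation}
\Lg_\theta\Lambda\le-(1-\kappa/2)\Lambda+C(\nu+N\eps^2\chi),\qquad \chi=|F(U)+\theta a(U)| .\label{eq:contract}
\end{equation}
Note that the $\chi$ term vanishes for $\theta=-F/a$, which is the tilt that produces the reversed flow.

Because $M\one=0$, any function $Y(v)$ satisfies
\begin{equation}
\Lg_\theta Y=-v\cdot\nabla Y+\nabla Y\cdot M\omega+\sum_ja(u_j)(M^T\nabla^2Y\,M)_{jj},\label{eq:LY}
\end{equation}
where $\omega_i=f(u_i)-f(U)+2\theta[a(u_i)k_i-a(U)]$. In particular $\|M\omega\|\le C\eps^2\sqrt N$. We treat the three orders in turn.

\emph{Fourth order.} One has $x\psi'\ge2\psi$, $\psi'^2\le C\psi$ and $|\psi''|\le Cx^2$. Hence
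\begin{equation}
\Lg_\theta\Psi\le-2\Psi+C\eps^2\sqrt{N\Psi}+C\eps^2\|v\|^2\le-\Psi+C\nu .\label{eq:o4}
\end{equation}

\emph{Third order.} Let $Y\in\mathcal Y_3$. The first term of (\ref{eq:LY}) equals $-nY+O(\Psi)$ with $n\in\{1,2,3\}$, because $|xq'-3q|\le\psi$. The inequalities $h_i^2v_i^2\le C(h_i^4+\psi(v_i))$ and $q'^2\le C\psi$ give $\|\nabla Y\|^2\le C(\Psi+N\eps^4)$. The second term is therefore $O(\Psi+\nu)$.

The last term vanishes when $Y$ is linear. For $\sum h_iv_i^2$ and $\sum q(v_i)$ it has the form $\sum_{ij}\lambda_iM_{ij}^2a(u_j)$, with $\lambda_i=2h_i$ or $\lambda_i=q''(v_i)=6v_i+O(v_i^2)$. In both cases $\|\lambda\|\le C\eps\sqrt N$ and $|\sum_i\lambda_i|\le CN\eps^2$. The matrix $(M_{ij}^2)$ has row and column sums at most $\eps^2$, so its norm is at most $\eps^2$. Replacing $a(u_j)$ by $a(U)$ thus costs $O(\eps^2\|\lambda\|\|y\|)=O(N\eps^4)$. What remains is a bounded multiple of
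\[
\lambda\cdot m^{\rm r}=m\sum_i\lambda_i+\lambda\cdot(m^{\rm r}-m\one)=O(\nu).
\]
For $v\cdot Mv$ the last term is $2a(U)\,{\rm tr}\,M^TM^2+O(\eps^3\sum_j|y_j|)=O(\nu)$. Altogether,
\begin{equation}
\Lg_\theta Y=-nY+O(\Psi+\nu),\qquad Y\in\mathcal Y_3 .\label{eq:o3}
\end{equation}

\emph{Second order.} Write
\[
\omega=[f'(U)+2\theta a'(U)](Ue+v)+2\theta a(U)w+\tilde\omega .
\]
Then $|\tilde\omega_i|\le C[\min(y_i^2,|y_i|)+|w_iy_i|]$, so that $\|\tilde\omega\|^2\le C(\Psi+N\eps^4)$. It follows that $h\cdot M\omega$ and $v\cdot M\omega$ are $O(\Lambda_3+\Psi)$, where we have used $\Lambda_3\ge\nu$. This settles the observables $h\cdot v$. For $\|v\|^2$, the last term of (\ref{eq:LY}) is
\[
2m\sum_ja(u_j)+2\sum_j[a(u_j)-a(U)](m^{\rm c}_j-m)=2Nm\,a(U)+O(\nu),
\]
since $\sum_jy_j=0$. Next, (\ref{eq:size}) and (\ref{eq:closure}) give
\begin{equation}
\Lg_\theta U=F+2\theta a+O(\eps^2)=-F+O(\chi+\eps^2).\label{eq:LU}
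\end{equation}
Together with (\ref{eq:moll}), this yields $\Lg_\theta s(U)=2a-2s+O(\chi+\eps^2+N^{-1/2})$. The terms $2Nma(U)$ cancel in $\Lg_\theta[\|v\|^2-Nms(U)]$, and we obtain, with $n\in\{1,2\}$,
\begin{equation}
\Lg_\theta Y=-nY+O(\Lambda_3+\Psi+N\eps^2\chi),\qquad Y\in\mathcal Y_2 .\label{eq:o2}
\end{equation}

Finally, the first two derivatives of $Y\mapsto|Y|_\nu$ are bounded by $1$ and $1/\nu$. Moreover, $Y^2/|Y|_\nu\ge|Y|_\nu-\nu$ and $\Gamma(Y)/\nu\le C\nu$. Equations (\ref{eq:o3}) and (\ref{eq:o2}) therefore imply
\[
\Lg_\theta\Lambda_3\le-\Lambda_3+C(\Psi+\nu),\qquad
\Lg_\theta\Lambda_2\le-\Lambda_2+C(\Lambda_3+\Psi+N\eps^2\chi),
\]
with $C$ independent of $K_0$. Combine these with (\ref{eq:o4}) using the weights in $\Lambda$. The cross terms are at most $3C\Lambda/K_0$, which proves (\ref{eq:contract}).

\section{Analysis of the passage times}\label{sec:passage}

Let $\tau$ be the first time at which $U$ reaches a level $z_1$, and let $\E$ denote the expectation over the noise at a fixed graph. For a scalar diffusion with drift $b$ and noise intensity $a_N/N$, reflected at $-2$, the mean passage time from $z_0$ to $z_1$ is
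\begin{equation}
T[b](z_0,z_1)=N\int_{z_0}^{z_1}dz\int_{-2}^z\frac{dx}{a_N(x)}\exp\Big(-N\int_x^z\frac b{a_N}\Big).\label{eq:T}
\end{equation}

\textbf{Theorem.} \emph{Assume (A) and fix $\ell_0>0$. There are constants $\eps_0$ and $C$ with the following property. For every graph satisfying (B), and every initial state with $\|r(0)\|^2\le\ell_0^2N$ and $-1\le z_0=U(0)<z_1\le1$,}
\begin{equation}
(1-C\eps^2)\,T\Big[b_N+\frac{C\nu}N\Big](z_0+C\eps^2,z_1)\le\E\tau\le(1+C\eps^2)\,T\Big[b_N-\frac{C\nu}N\Big](z_0-C\eps^2,z_1).\label{eq:main}
\end{equation}
\emph{If in addition $F(z_0)\le0$ and $z_1-z_0\ge2\eps$, then}
\begin{equation}
\E\tau=T[b_N](z_0,z_1)\,e^{O(\nu)} .\label{eq:main2}
\end{equation}

Nothing is assumed about the number or the degeneracy of the zeros of $F$, and the initial state may depend on the graph. Downward passages are covered by the reflection $r\to-r$.

For later use we prove more. We estimate $\E\int_0^\tau j(U)\,dt$ for a fixed Lipschitz function $j$ with values in $[1/2,1]$. The theorem is the case $j=1$.

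\emph{Confinement to a ball.} Let $\gamma=1/(8\sup a)$ and $Q=\exp(\gamma\|r\|^2-\lambda_0N)$. Direct differentiation gives
\[
\Lg Q\le\gamma\big[(1+2\sup a)N-\|r\|^2/2\big]Q .
\]
Choose $\lambda_0$ so large that $Q(r(0))\le e^{-N}$ and
\begin{equation}
\Lg Q+Q\le e^{-N}\quad\text{everywhere}.\label{eq:Q}
\end{equation}
Put $C_0=50/D$. Then choose $\ell\ge1$ so large that $\gamma\ell^2\ge\lambda_0+C_0+1$ and $\Lg Q\le-Q$ outside $\mathcal B$. This fixes the ball of Sec.~\ref{sec:model}. It contains the set $\{Q\le1\}$.

\emph{Scalar solutions.} For $\sigma=\pm1$ put $b_\sigma=b_N+\sigma C_*\nu/N$, where the constant $C_*$ is chosen below. We take $\eps_0$ small enough that $C_*\nu/N\le\eps^2$ and $a_N\ge D/2$ on $[-2\ell-2,3]$. On this interval let $g_\sigma$ solve
\begin{equation}
a_Ng_\sigma'/N+b_\sigma g_\sigma=j,\qquad g_\sigma(-2\ell-2)=1 .\label{eq:g}
\end{equation}
The solution increases whenever $g_\sigma<1/(2\sup|b_\sigma|)$, so it is bounded below by a positive constant. Consequently the tilt
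\[
\frac{g_\sigma'}{Ng_\sigma}=\frac{j/g_\sigma-b_\sigma}{a_N}
\]
is bounded independently of $C_*$. We choose $K_0$ in Sec.~\ref{sec:model} for this range of $\theta$.

For $z\le-3/2$ we have $b_\sigma\ge1/4$, and hence $g_\sigma\le4$. On $[-2,3]$ we have $|b_\sigma|\le5$, and hence $g_\sigma\le CNe^{C_0N}$. For $z\ge-3/2$, solving (\ref{eq:g}) from the point $-2$ gives
\begin{equation}
g_\sigma(z)=[1+O(\eps^2)]\,N\int_{-2}^z\frac{j(x)\,dx}{a_N(x)}\exp\Big(-N\int_x^z\frac{b_\sigma}{a_N}\Big).\label{eq:gT}
\end{equation}
Indeed, the boundary term is exponentially small in $N$ relative to the contribution of $x\in[-2,-3/2]$.

Multiply $g_\sigma$ by a smooth nonnegative cutoff that equals one on $[-2\ell-1,2]$ and is supported in $(-2\ell-2,3)$. Let $G_\sigma$ be a primitive of the product. It is a bounded nondecreasing $C^2$ function on the line.

\emph{Test functions.} With a constant $K$ to be chosen, set
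\[
\phi=Ka(U)\Lambda,\qquad \xi_\sigma=U+\sigma\phi/N,\qquad \Phi_\sigma=G_\sigma(\xi_\sigma)+\sigma Q .
\]
We show that
\begin{equation}
\sigma\,[\Lg\Phi_\sigma-j(U)]\le C\eps^2\qquad\text{whenever }U\le z_1 .\label{eq:key}
\end{equation}
Outside $\mathcal B$ a crude bound suffices. The first two derivatives of $\xi_\sigma$ are bounded by a power of $N+\|r\|^2$, so that $|\Lg G_\sigma(\xi_\sigma)|+1\le e^{C_0N}(N+\|r\|^2)^C$. For large $N$ this is smaller than
\[
-\Lg Q\ge e^{(C_0+1)N}e^{\gamma(\|r\|^2-\ell^2N)} .
\]

Inside $\mathcal B$ we drop the index $\sigma$ on $\xi$, $g$ and $G$. By (\ref{eq:size}), $\xi-U=O(K\eps^2)$, so $\xi$ lies in the region where the cutoff equals one. At the point under consideration, freeze the number $\theta=g'(\xi)/[Ng(\xi)]$ and put $P(z)=b_N(z)+\theta a_N(z)$. The chain rule and (\ref{eq:g}) give
\begin{equation}
\sigma[\Lg G(\xi)-j(\xi)]=\frac{g(\xi)}N\,(\mathcal E-C_*\nu),\qquad
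\mathcal E=\sigma N[\Lg\xi+\theta N\Gamma(\xi)-P(\xi)] .\label{eq:E}
\end{equation}
Substituting the definition of $\xi$, we find
\begin{equation}
\mathcal E=\sigma N[\Lg U+\theta N\Gamma(U)-P(U)]+\Lg_\theta\phi+\sigma\theta\Gamma(\phi)-\sigma N[P(\xi)-P(U)] .\label{eq:E2}
\end{equation}
By (\ref{eq:closure}), the first term is at most $C_1\Lambda$, where $C_1$ does not depend on $K$. In the other terms the constants may depend on $K$. By (\ref{eq:size}), $\Gamma(\phi)=O(\nu)$ and $\Gamma(U,\Lambda)=O(\eps^2)=O(\nu)$. The product rule, together with (\ref{eq:contract}) and (\ref{eq:LU}), then yields
\[
\Lg_\theta\phi\le-K\Lambda[(1-\kappa/2)a+Fa']+O(\nu+N\eps^2\chi).
\]
For the last term, note that $P-F-\theta a$ has Lipschitz constant $O(\eps^2)$ and that $\theta a'=-Fa'/a+O(\chi)$. Hence
\[
\sigma N[P(\xi)-P(U)]=K\Lambda(aF'-Fa')+O(\nu+N\eps^2\chi).
\]
The terms $Fa'$ cancel in (\ref{eq:E2}), which is the reason for the weight $a(U)$ in $\phi$. Since $1+F'=f'\ge\kappa$, we are left with
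\[
\mathcal E\le(C_1-KD\kappa/2)\Lambda+O(\nu+N\eps^2\chi).
\]
The choice $K=2C_1/(D\kappa)$ removes the first term.

Equation (\ref{eq:g}) states that $b_\sigma(\xi)+\theta a_N(\xi)=j(\xi)/g(\xi)$. Thus $\chi\le j(\xi)/g(\xi)+O(\eps^2)$, with a constant independent of $C_*$. We can now fix $C_*$ so that
\[
\mathcal E\le C_*\nu+C_*N\eps^2j(\xi)/g(\xi).
\]
The right-hand side of the first identity in (\ref{eq:E}) is then at most $C_*\eps^2$. Finally, $j(\xi)=j(U)+O(\eps^2)$ and $\Lg Q\le e^{-N}\le\eps^2$. This proves (\ref{eq:key}). The constants were chosen in the order $\lambda_0,\ell,K_0,K,C_*,\eps_0$, so there is no circularity.

\emph{Optional stopping.} Because $\Lambda>0$, we have $\Phi_-\le G_-(z_1)$ on $\{U\le z_1\}$ and $\Phi_+\ge G_+(z_1)$ on $\{U=z_1\}$. Apply Dynkin's formula up to the minimum of $\tau$, the time $n$, and the exit time from $\{\|r\|<n\}$, and let $n\to\infty$. For $\sigma=-1$, monotone convergence shows in particular that $\E\tau<\infty$. For $\sigma=+1$ we use Fatou's lemma, since $\Phi_+$ is bounded below. For every initial state $r$ with $U<z_1$ we obtain
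\begin{equation}
\begin{aligned}
(1-C\eps^2)\,\E_r\int_0^\tau j(U)\,dt&\le G_-(z_1)-G_-(\xi_-(r))+Q(r),\\
(1+C\eps^2)\,\E_r\int_0^\tau j(U)\,dt&\ge G_+(z_1)-G_+(\xi_+(r))-Q(r).
\end{aligned}\label{eq:dynkin}
\end{equation}
At $r=r(0)$ we have $\xi_\pm=z_0+O(\eps^2)$ and $Q\le\eps^2$. As $g_\pm$ is bounded below, $Q$ is absorbed by enlarging the shift of $z_0$. With (\ref{eq:gT}), this gives (\ref{eq:main}).

It remains to deduce (\ref{eq:main2}). The shift of the drift multiplies (\ref{eq:T}) by $e^{O(\nu)}$. To remove the shift of $z_0$, let $g=-\partial T[b_N]/\partial z_0$ and $\eta=N^{-1/2}+2C\eps^2\le2\eps$. Within distance $\eta$ of $z_0$ we have $b_N\le C'\eta$, so that $g'\ge-C''N\eta g$. Since $N\eta^2\ge1$, integration shows that for $|x-z_0|\le C\eps^2$,
\[
g(x)\le O(N\eta)\,e^{O(N\eta\eps^2)}\int_{z_0+C\eps^2}^{z_0+\eta}g .
\]
Now integrate over $x$ and use $N\eta\eps^2=O(\nu)$. The shift of $z_0$ changes $T$ by at most a factor $1+O(\nu)e^{O(\nu)}=e^{O(\nu)}$, and the theorem is proved.

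\section{Finite size effects on switching}\label{sec:finite}

\emph{Bistable regime.} Suppose that $F$ has exactly three zeros $z_-<z_*<z_+$, all of them simple. Fix $z_0\in[-1,z_*)$ and $z_1\in(z_*,z_+)$. Define $V'=-F/a$ and
\[
\Delta=V(z_*)-V(z_-),\qquad
\mathcal K=2\pi\sqrt{\frac{a(z_*)}{a(z_-)\,|F'(z_-)|\,F'(z_*)}} .
\]
The double integral (\ref{eq:T}) is dominated by $x\approx z_-$ and $z\approx z_*$. Its exponent is determined by
\[
-\frac{b_N}{a_N}=V'-\frac{(b_N-F)+V'(a_N-a)}a+O(\eps^4).
\]
The extrema move by $O(\eps^2)$, which affects the barrier only at order $\eps^4$, and the curvatures change by $O(\eps^2)$. Laplace's method has a further relative error $O(N^{-1/2})$. All the resulting errors are $O(\nu)$, so (\ref{eq:main}) gives
\begin{equation}
\ln\E\tau=N\Delta-N(\Delta\,s_{\rm out}+c_1\rho+c_2s_{\rm in}+c_3m)+\ln\mathcal K+O(\nu),\label{eq:EK}
\end{equation}
where
\begin{equation}
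c_1=\int_{z_-}^{z_*}\frac{z(f'+2V'a')}a\,dz,\quad
c_2=\int_{z_-}^{z_*}\frac{z^2(f''+V'a'')}{2a}\,dz,\quad
c_3=\int_{z_-}^{z_*}\frac{S(f''+V'a'')}{2a}\,dz .
\end{equation}
The terms with $s_{\rm out}$, $\rho$ and $s_{\rm in}$ are the counterparts of the degree corrections in \cite{HA19,KHA22}. The term $c_3m$ is absent from the annealed approximation.

\emph{Distribution of the switching time.} If $\nu\to0$, then $\tau/\E\tau$ converges in law to a unit exponential variable. To see this, write $\bar T=\E\tau$ and $\mathcal T(r)=\E_r\tau$. Let $\Omega=\{|U-z_-|\le\eta,\ Q\le1\}$ for a small fixed $\eta$. By (\ref{eq:dynkin}) and Laplace's method,
\[
\mathcal T(r)\le[1+o(1)][\bar T+Q(r)]\ \text{ for all }r,\qquad
\mathcal T(r)=[1+o(1)]\bar T\ \text{ uniformly on }\Omega .
\]
Next choose $j$ equal to one near $z_-$ and to $1/2$ for $|z-z_-|\ge\eta$. Laplace's method involves only the value $j(z_-)$, so (\ref{eq:dynkin}) gives $\E\int_0^\tau j\,dt=[1+o(1)]\bar T$. The expected time spent at $|U-z_-|>\eta$ before $\tau$ is therefore $o(\bar T)$. By (\ref{eq:Q}), also $\E\int_0^\tau Q\,dt\le e^{-N}(1+\bar T)=o(\bar T)$. Together, these bounds imply
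\[
\E\int_0^\tau|\mathcal T(r(t))-\bar T|\,dt=o(\bar T^2).
\]
Consider the convex function $J(t)=\E(\tau/\bar T-t)_+$. It satisfies $J(0)=1$ and $-J'(t)=\mathbb P(\tau>t\bar T)$. By the Markov property, the last display gives $\int_0^\infty|J+J'|\,dt\to0$. Hence $J\to e^{-t}$, and convexity yields $\mathbb P(\tau>t\bar T)\to e^{-t}$.

\emph{Regular graphs.} Take a simple undirected $d$-regular graph whose nontrivial adjacency eigenvalues are at most $3\sqrt d$ in modulus, and which has $o(N)$ triangles. Then $e=w=0$, $m^{\rm r}_i=m^{\rm c}_i=m=1/d-1/N$, and $t_3=o(N)$. For every sufficiently large fixed $d$, at fixed $\hat\alpha$,
\begin{equation}
N^{-1}\ln\E\tau=\Delta-c_3/d+O(d^{-2})+o(1),\qquad N\to\infty .\label{eq:reg}
\end{equation}
For constant $a$ one has $S=a$ and $c_3=[f'(z_*)-f'(z_-)]/2>0$. In that case sparseness lowers the barrier even though all degrees are equal.

\emph{Erd\H{o}s--R\'enyi graphs.} Let the $A_{ij}$ be independent Bernoulli variables with mean $p$, and let $d=pN\ge10\ln N$. Keep $\alpha=cp\in(0,2)$ fixed. Then $\hat\alpha=\alpha(1+\delta)$, where
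\[
\delta=\frac{\bar d}d-1=\sqrt{\frac{1-p}{Nd}}\,Z_N
\]
and $Z_N$ is the standardized number of edges. We write $O_P$ for bounds in probability with respect to the graph.

Put $\hat M=(A-p\one\one^T)/d$, $\hat e=\hat M\one$, $\hat w=\hat M^T\one$ and $\Pi={\rm Id}-\one\one^T/N$. Then
\begin{equation}
e=\frac{\hat e-\delta\one}{1+\delta},\qquad w=\frac{\hat w-\delta\one}{1+\delta},\qquad M=\frac{\Pi\hat M\Pi}{1+\delta}-\frac{ew^T}N .\label{eq:hat}
\end{equation}
We use Theorem 5.2 of \cite{LR15}. It states that if an undirected graph on $n$ vertices has independent edges with probabilities at most $d_0/n$, and $d_0\ge c_0\ln n$, then its centered adjacency matrix has norm at most $C(c_0)\sqrt{d_0}$ with probability at least $1-1/n$. Applied to the bipartite double of our graph, it gives $\|\hat M\|=O_P(d^{-1/2})$. Chernoff's bound shows that all degrees are below $2\bar d$ with probability tending to one. Markov's inequality gives $\langle e^4\rangle,\langle w^4\rangle=O_P(d^{-2})$. Thus (B) holds with $\eps=C/\sqrt d$, with probability arbitrarily close to one for large $C$.

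We now bound $t_3$. By (\ref{eq:hat}), the matrix $M-\hat M/(1+\delta)$ has rank at most three and norm $O(\eps)$. Using this and (\ref{eq:hat}), we may replace $e,w,M$ by $\hat e,\hat w,\hat M$ in the first three expressions defining $t_3$. Apart from factors $1+\delta$, the cost is $O(N|\delta|\eps^2+N\eps^4+\eps^3)$.

Each resulting expression is $d^{-3}$ times a sum of products of three centered entries of $A$, taken over the labelings of a connected pattern with three edges. In its second moment, a pair of labelings contributes only if every entry occurs at least twice. There are then $n\le3$ distinct entries, and the contribution is at most $p^n$ in modulus. If the union of the two labeled patterns is connected, it has at most $n+1$ vertices, and such pairs contribute $O(Nd^3)$ in total. Otherwise each pattern consists of one repeated entry, and the total is $O(N^2d^2)$. The three expressions are therefore $O_P(\sqrt Nd^{-3/2}+Nd^{-2})$.

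The squared row and column norms of $\hat M$ have mean $(1-p)/d$ and variance at most $d^{-3}$. The correction of rank three changes the vectors $m^{\rm r}$ and $m^{\rm c}$ by $O(\eps^2)$ in norm, and their sums by $O(\eps^2)$. Hence the last two expressions in $t_3$ are $O_P(N/d^2+\sqrt N\eps^3)$, and
\[
\nu=O_P(N/d^2+\sqrt N/d).
\]
The same estimates give $Nm=N(1-p)/d+O_P(\sqrt N/d)$. The sums $\|\hat e\|^2$ and $\|\hat w\|^2$ have $N$ independent terms, mean $N(1-p)/d$ and variance $O(N/d^2)$. The counting argument with two-edge patterns shows that $\hat e\cdot\hat w$ has second moment $O(N/d^2)$. Thus $Ns_{\rm in}$ and $Ns_{\rm out}$ equal $N(1-p)/d$, and $N\rho$ vanishes, up to $O_P(\sqrt N/d)$.

Inserting these values in (\ref{eq:EK}), we arrive at
\begin{equation}
\ln\E\tau=N\Delta-\frac{N(1-p)}d\,\Theta+\ln\mathcal K+O_P\Big(\frac N{d^2}+\frac{\sqrt N}d\Big),\qquad \Theta=\Delta+c_2+c_3 ,\label{eq:ER}
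\end{equation}
with all coefficients evaluated at $\hat\alpha$. For $d\gg\sqrt N$ the error vanishes. The mean switching time is then known to a factor $1+o(1)$, and it depends on the graph only through the number of edges.

For fixed $p\in(0,1)$, we may expand $N\Delta(\hat\alpha)$ about $\alpha$ and apply the central limit theorem to $Z_N$. With the coefficients now evaluated at $\alpha$, and $Z$ standard normal,
\begin{equation}
\frac{\E\tau}{\mathcal Ke^{N\Delta}}\ \longrightarrow\ \exp\Big(-\frac{1-p}p\,\Theta+\alpha\frac{\partial\Delta}{\partial\alpha}\sqrt{\frac{1-p}p}\,Z\Big)\quad\text{in law}.
\end{equation}

\emph{Vicinity of the pitchfork.} The function $\bar{\mathcal H}'$ is symmetric about $1/2$ and has a strict, nondegenerate global maximum there. The pitchfork thus occurs at $z=1/2$, for $\alpha_c=1/\bar{\mathcal H}'(1/2)$ and $I=(1-\alpha_c)/2$. Assume $\alpha_c<2$, and put $a_c=D+\mathcal V(1/2)/2$ and $\kappa_c=-\alpha_c^3\bar{\mathcal H}'''(1/2)/6>0$. Consider the window
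\[
\alpha=\alpha_c(1+\mu_1N^{-1/2}),\qquad I=\frac{1-\alpha}2+\alpha_c\mu_0N^{-3/4},\qquad z_{0,1}=\frac12+N^{-1/4}X_{0,1},
\]
with $X_0<X_1$, on Erd\H{o}s--R\'enyi graphs with $d/\sqrt N\to\vartheta\in(0,\infty]$.

We have $N^{3/4}\delta\to Z/\sqrt\vartheta$ in law. In probability, $\sqrt Ns_{\rm in}$ and $\sqrt Nm$ tend to $1/\vartheta$, and $N^{3/4}\rho$ tends to zero. Near $z=1/2$, moreover, $f''\approx-6\kappa_c(z-1/2)$ and $S,a_N\to a_c$. Expanding (\ref{eq:bN}) shows that $N^{3/4}b_N(1/2+N^{-1/4}X)\to-\Upsilon'(X)$, locally uniformly, where
\[
\Upsilon(X)=\frac{\kappa_c}4X^4-\frac12\Big[\mu_1-\frac{3\kappa_c(1/4+a_c)}\vartheta\Big]X^2-\Big[\mu_0+\frac Z{2\sqrt\vartheta}\Big]X .
\]
The shifts in (\ref{eq:main}) are negligible on this scale, since $N^{-1/4}\nu\to0$ and $N^{1/4}\eps^2\to0$. For $-5/2\le x\le0$, the strict maximum of $\bar{\mathcal H}'$ gives
\[
b_N(1/2+x)\ge|x|^3/C-O_P(N^{-1/2}|x|+N^{-3/4}),
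\]
which controls the tail of (\ref{eq:T}). Dominated convergence now yields
\begin{equation}
\frac{\E\tau}{\sqrt N}\ \longrightarrow\ \frac1{a_c}\int_{X_0}^{X_1}dX\int_{-\infty}^XdX'\,e^{[\Upsilon(X)-\Upsilon(X')]/a_c}\quad\text{in law}.\label{eq:cusp}
\end{equation}
For $d\gg\sqrt N$ the graph drops out, and one recovers the quartic scaling familiar from globally coupled systems \cite{Daw83}. For $d$ of order $\sqrt N$, the graph delays the onset of bistability and tilts the double well by a random amount.

\section{Summary and discussion}\label{sec:summary}

We have proved that the passage times of a noisy rate network are governed by the scalar diffusion (\ref{eq:eff})--(\ref{eq:aN}), with an explicit error parameter for each graph. A single bound covers both the exponentially rare transitions of the bistable regime and the switching at the bifurcations. In particular, Eq.~(\ref{eq:cusp}) gives the mean switching time in the regime left open in \cite{KF15}.

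The effective model differs from that of \cite{KF15} in three respects. First, the latter includes a ``network noise''. With the variance at its stationary value, this multiplies the noise intensity $a$ by $1+f'^2/2$, which equals $3/2$ at the pitchfork. No such term occurs in (\ref{eq:aN}). It arises from treating the deviations $r_i-\langle r\rangle$ as independent noises although they sum to zero, and for $p=1$ its absence can be read off directly from (\ref{eq:exact}). Second, the variance that enters the barrier is the one carried along the escape path, Eq.~(\ref{eq:S}). Third, the total number of edges and the spread of the out-degrees both change $\ln\E\tau$ at order one, even in dense networks.

The results have definite limits. For the model (\ref{eq:net}) the proof requires both types of noise and $\hat\alpha<2$, and we have not estimated the constants $\eps_0$ and $C$. Erd\H{o}s--R\'enyi graphs of bounded mean degree are not covered, although the regular graphs of Eq.~(\ref{eq:reg}) are. When $d$ is of order $\sqrt N$ or smaller, we obtain the $1/d$ correction to the barrier but not the prefactor, which would require further terms of the expansion. Clustered networks have several collective variables, and their treatment remains open.

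\end{document}
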